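# Optimal Consistency and Robustness for Online TSP on the Line with Predicted Locations

Claude

*Autonomous unpublished manuscript*

## Abstract

Gouleakis, Lakis and Shahkarami gave a $\min\{\frac32(1+\eta),3\}$-competitive algorithm for closed online TSP on the line with predicted locations, where $\eta$ is the prediction error. The robustness was later reduced from $3$ to $5/2$. We obtain $\min\{\frac32(1+\eta),\frac53\}$ and prove that $5/3$ is optimal for $3/2$-consistent algorithms. For the open variant we determine the whole consistency–robustness frontier. In particular, the optimal consistency is $(1+\sqrt{61})/6$. If the final request is also predicted, the optimal consistency is $5/4$.

## 1. Model, previous work and results

We use the model of [1]. A server starts at the origin of the real line and moves at speed at most 1. Request $i$ has position $q_i$ and must be visited at or after its release time $r_i$. The algorithm knows the number of requests and a prediction $p_i$ of each position. It learns $(i,q_i)$ at time $r_i$. As in [1], we include a correctly predicted request at the origin, released at time 0.

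The cost is the completion time. In the *closed* variant the server must return to the origin, and in the *open* variant it need not. Algorithms are deterministic.

Write $O$ for the optimal offline cost, and put
$$\Lambda=\max_i q_i-\min_i q_i,\qquad M=\max_i|p_i-q_i|,\qquad \eta=M/\Lambda .$$
An algorithm is *$\alpha$-consistent* if it is $\alpha$-competitive under exact predictions. It is *$\beta$-robust* if it is always $\beta$-competitive.

In the *LF model* for the open variant, one request is also predicted to be served last. Let $\Delta=\delta\Lambda$ be its distance from the nearest request at which an optimal schedule can finish.

**Previous results.** Let $\rho=(1+\sqrt{61})/6\approx1.4684$.

- *Closed variant.* The main theorem of [1] gives ratio $\min\{\frac32(1+\eta),3\}$, and consistency below $3/2$ is impossible [1, Theorem 2]. Bampis et al. [3] obtained consistency $3/2$ with robustness $5/2$. Without predictions, the optimal ratio is about $1.64$ [4, 5].
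- *Open variant.* The consistency $5/3$ of [1] was improved to $3/2$ in [2], and combined with robustness $8/3$ in [3]. Consistency below $\rho$ is impossible [3, Proposition 44 of the arXiv version].
- *LF model.* Consistency $4/3$ is achievable with robustness 3, and consistency below $5/4$ is impossible [1, Theorems 5 and 6].

**New results.**

**Theorem 1.** The closed variant has a $\min\{\frac32(1+\eta),\frac53\}$-competitive algorithm. No $\frac32$-consistent algorithm is $\beta$-robust with $\beta<\frac53$.

**Theorem 2.** For every $\alpha\in[\rho,2]$, the open variant has a $\min\{\alpha+(5\alpha+3)\eta,\ 4-\alpha\}$-competitive algorithm. Consequently, for $\alpha\le2$, an $\alpha$-consistent and $\beta$-robust algorithm exists if and only if $\alpha\ge\rho$ and $\beta\ge4-\alpha$.

**Theorem 3.** The LF model has a $\min\{\frac54+16\eta+\frac54\delta,\ 3\}$-competitive algorithm. Hence its optimal consistency is exactly $\frac54$.

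Theorem 1 is at least as strong as the main theorem of [1] for every $\eta$. The error coefficients in Theorems 2 and 3 are not optimized, and for intermediate errors the earlier bounds can be smaller. The three lower bounds on consistency quoted above are the only external results we use.

## 2. The closed variant

The algorithm works on one side of the origin and leaves the other side unserved for as long as this is safe. When it must change sides, it either turns at once or first completes its current trip. A choice of this kind also appears in [5]. Here the predictions guide that choice, and they also determine where the server waits.

### 2.1 Conventions

The algorithm ignores a request $q$ until time $|q|$. This does not change $O$, so we may assume that its release time satisfies $r(q)\ge|q|$. Simultaneous events are processed one at a time. A request is *pending* if it is released and unserved. Among pending requests at the same position, we always refer to the earliest released.

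Fix an optimal schedule OPT, and let $\sigma(q)\ge r(q)$ be the time at which it first serves $q$. We use the following facts throughout. First, $O\ge2\Lambda$ and $O\ge\sigma(q)+|q|$. Second, if $q,q'$ lie on opposite sides and OPT serves $q$ first, then
$$\sigma(q')\ge\sigma(q)+|q|+|q'|,\qquad O\ge\sigma(q)+|q|+2|q'|.\tag{1}$$

Put
$$E=\min\{O/2+3M,\ 2O/3\}\ \ge\ O/2 .$$
Since $M\le\eta O/2$, it suffices to finish by time $O+E$.

### 2.2 The algorithm

One side of the origin is *home* and the other is *away*. The initial choice is arbitrary. We always orient the line so that home is positive. To *turn* means to exchange the two sides. We name a request on a specified side by its distance from the origin.

At time $t$ we use the following notation.

- $x$ is the server's position.
- $H$ and $W$ are the largest distances of released requests on the home and away sides.
- $P_H$ and $P_W$ are the largest distances of predictions on these sides.
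- $\hat z$ is the maximum of $0$ and the signed predictions of the unreleased requests.
- The *target* $A$ is the rightmost pending request strictly to the right of $\max(x,0)$, if there is one.

The state is *settled* if at least one of the following holds:

- (i) $W\le\frac45H$;
- (ii) $W\le H$ and $P_H\le\frac43H$;
- (iii) $W\le\frac54H$ and $P_W\ge\frac43W$.

**Motion.** If there is a target, move right at unit speed. Otherwise the server is *idle*. Define
$$U=\tfrac13(4H-2W)+(2H+2W-t)^+,\qquad h=\max\{0,\ 3H-t,\ 4W-t,\ \min(\hat z,U)\}.$$
An idle server moves left at unit speed whenever it can do so without going below $h$. Otherwise it waits.

**Turns.**

- **T1.** Suppose a release increases $W$ to $y$ and leaves the state unsettled. Then turn, unless there is a target $A$ and the following *test* passes:
$$x>0,\quad t+x>y+A,\quad\text{and}\quad\Big[\,t+2x\ge y+A+\min(y,A)\ \text{ or }\ \hat z\le\tfrac12(A+x)\,\Big].$$
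- **T2.** If a release creates a new target and the state remains unsettled, turn.
- **T3.** If the server reaches its target in an unsettled state, turn.

**Finish.** After processing the last release, complete the tour by a shortest route.

**Lemma 1.** Turning in an unsettled state produces a settled state. In a settled state,
$$2W\le\min\{O/2+M,\ 5O/9\}\le E .$$

*Proof.* Let $a\ge b$ be the two extreme distances. Making the side of $a$ home gives a settled state unless $b>\frac45a$ and some prediction on the side of $a$ exceeds $\frac43a$. In that case the other choice satisfies (iii).

If $W\le H$, then $2W\le O/2$. Otherwise (iii) holds. Then $2W\le\frac{10}9(H+W)\le\frac59O$, and $O/2\ge H+\frac43W-M\ge2W-M$. ∎

The rules and Lemma 1 have these immediate consequences.

- The server stays in $[-W,H]$.
- A settled state can become unsettled only through an increase of $W$.
- An unsettled state persists only after a passed test, while the server continues to that test's target.
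- After a turn, the target is the extreme released request on the new home side.
- An idle server is in a settled state, has $x\ge0$, and has visited the current $H$ since its last turn.

### 2.3 Targets

Let $B$ be the leftmost pending request strictly to the left of $\min(x,0)$, with $B=0$ if there is none. Taking $A=x$ when the server is idle, put
$$\Phi=t-x+2A+2B .$$
The route $x\to A\to-B\to0$ serves all pending requests and ends at time $\Phi$. It therefore suffices to prove $\Phi\le O+E$ up to and including the last release. At all these times $t\le O$.

A *run* is a maximal period with a target and no turn. Its *offset* $w=t-x$ is constant. Call a request $q$ *timely for $w$* if
$$w+|q|\le\sigma(q)+E .$$

**Lemma 2.** Suppose the test passes at time $t$, and $A$ is timely for $w=t-x$. Let $w'=w+2A$. Let $z^*$ be the maximum of $0$ and the true positions of the unreleased requests. Then $w'+y\le2t+A$, and one of the following holds:

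- (a) $y$ is timely for $w'$;
- (b) $z^*<A$ and $w'+2y+2z^*\le O+E$.

*Proof.* The first inequality follows from $t+x>y+A$. If OPT serves $A$ before $y$, then (1) gives (a).

Assume OPT serves $y$ first, so $O\ge t+y+2A$. Put $\lambda=w'+y-t=2A+y-x$. Statement (a) holds if $\lambda\le E$. The test implies $2t+3x\ge2A+y$, and hence
$$\lambda\le\tfrac23(t+y+2A)\le\tfrac23O .$$

*Case $t+2x\ge y+A+\min(y,A)$.* Here $2\lambda\le t+y+2A+(A-y)^+$, which gives (a) if $y\ge A$.

Suppose $y<A\le H$. The state obtained by turning is settled, necessarily through (iii). Thus $A-y\le H/5$ and $P_H\ge\frac43H$. If $M\ge H/10$, then $\lambda\le O/2+M$.

Otherwise the request predicted at $P_H$ lies at some $z>\frac{11}{10}H$, so it is unreleased. OPT cannot serve $z$ before $y$, because it would then serve $A$ on the way to $y$. Hence $O\ge t+y+2z\ge2\lambda$. In either case (a) holds.

*Case $\hat z\le\frac12(A+x)$.* Since $z^*\le\hat z+M$,
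$$\lambda-2(A-z^*)=y-x+2z^*\le y+A+2M\le O/2+2M .$$
If $z^*\ge A$, this gives $\lambda\le E$. Otherwise $\lambda-2(A-z^*)\le E$, and
$$w'+2y+2z^*=(t+y+2A)+\lambda-2(A-z^*)\le O+E .\qquad∎$$

**Lemma 3.** Every target $A$ in a run of offset $w$ satisfies
$$w+A\le2r(A)+W.\tag{2}$$
Moreover, either $A$ is timely for $w$, or $A$ is *exceptional*, meaning that while it is the target, $W$ does not increase and $\Phi\le O+E$. In particular, a target present when T1 is invoked is timely.

*Proof.* We use induction over the targets.

Suppose $A$ becomes the target upon its release. Then $w+A-r(A)=A-x\le A+W$. This is at most $O/2$ and at most $r(A)+W$, so $A$ is timely and (2) holds.

Otherwise $A$ becomes the target through T2 or T3, and it is the request $y$ of the latest passed test. The target $A_0$ of that test was timely by induction, so Lemma 2 applies. The turn takes place at or before $A_0$, so the new offset is at most $w'$. After the turn $A_0\le W$, which gives (2).

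In outcome (a), $A$ is timely. In outcome (b), no later request appears at or beyond $A_0$. So the turn is by T3, and $W$ does not increase. Every pending request left of the server is then released after the turn. Hence $B\le z^*$ and $\Phi\le O+E$. ∎

### 2.4 Idle moments

**Lemma 4.** At an idle moment:

- (a) if $x\le h$, then $t+x+2W\le O+E$;
- (b) every unreleased request at a position $z>x$ satisfies $K:=t-x+2z+2W\le O+E$.

*Proof of (a).* We bound $t+h+2W$ for each term in the definition of $h$. By Lemma 1, each of $t+2W$, $3H+2W$ and $6W$ is at most $O+E$. For the last term,
$$t+U+2W=\max(t,2H+2W)+\tfrac43(H+W)\le\tfrac53O .$$
Also $t+\hat z\le O+M$, so $t+\hat z+2W\le\frac32O+2M$.

*Proof of (b).* From $t+z\le O$ and $z+W\le O/2$ we get
$$K\le\tfrac32O+W-x.\tag{3}$$

We first show that (iii) implies $K\le\frac32O+3M$. If $M\ge W/3$, this follows from (3). Otherwise the request predicted at distance $P_W$ on the away side lies beyond $W$, so it is unreleased. Then (1) gives $O\ge t+z+W+\min(z,W)$, and so $K\le O+\max(z,W)\le\frac32O$.

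It remains to show that $K\le\frac53O$ always, and that $K\le\frac32O+3M$ under (i) or (ii). Conditions (i) and (ii) both imply $W\le H$. In every settled state, $W-H\le(H+W)/9\le O/18$.

*Case 1: $x=H$.* Both claims follow from (3).

*Case 2: $x\ge h$.* Then $t+3x\ge4W$, so
$$K\le\tfrac43(t+z)+\tfrac23(z+W)\le\tfrac53O .$$
Now assume (i) or (ii). If $x\ge\hat z$, then $x\ge z-M$ and $K\le t+z+2W+M\le\frac32O+M$.

Otherwise $x\ge U$. Under (i) we have $U\ge W$, and (3) suffices. Under (ii) we have $z\le\frac43H+M$ and $U\ge\frac13(4H-2W)+H+W-\frac t2$. Therefore
$$K\le\tfrac32(t+z)+\tfrac z2+\tfrac13(5W-7H)\le\tfrac32O+\tfrac M2 .$$

*Case 3: $x<\min(H,h)$.* The server has moved left since it last visited $H$. When it last stopped moving left, its position was at least the value of $h$ at that time. In particular, time plus position has been at least $3H$ ever since.

For fixed $H$ and $W$, the value $h$ never increases. So $W$ has increased since that moment. The request $W$ was therefore released when the server was at some $x_0\le x$ with $r(W)+x_0\ge3H$.

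If OPT serves $z$ before $W$, then $O\ge t+z+2W$ and $K\le O+z\le\frac32O$. Otherwise $O\ge3H-x+W+2z$, and
$$K\le O+z-x+2W\le\tfrac32O+\tfrac32(W-H).$$
Both claims follow. ∎

### 2.5 Proof that $\Phi\le O+E$

**Unsettled states.** In the notation of the latest passed test, $\Phi=w'+2y$. Either outcome of Lemma 2 gives the bound.

**Settled states with a target.** Here $\Phi=w+2A+2B$. By Lemma 3 we may assume that $A$ is timely. This gives the bound if $B=0$, and also, by (1), if OPT serves $A$ before $B$.

So assume OPT serves $B$ first. By (1), we are done whenever $B$ is timely for $w$. There are three cases.

*Case 1: $B$ was released during the run, or its release started the run.* If the server was then at $x_0$, we have $w+B-r(B)=B-x_0\le2W\le E$. So $B$ is timely.

*Case 2: $B$ is older, and the run began from idleness without a turn.* Apply Lemma 4(b) at the last idle moment, with $z=A$.

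*Case 3: $B$ is older, and the run began with a turn.* Then the turn was by T1, and $B$ is the target that was abandoned. Let $t,x,y,\hat z$ refer to that invocation of T1, in the orientation before the turn. Thus $w=t+x$, and $B$ is timely for $t-x$.

If $x\le0$, then $B$ is timely for $w$. The same is true if $t+x\le y+B$, since then $w\le O/2$ and $B\le\sigma(B)$. Otherwise, because the test failed,
$$0<x<B,\qquad t+2x<y+B+\min(y,B),\qquad \hat z>\tfrac12(B+x).\tag{4}$$

By (1), $\Phi-O\le t+x+B-r(B)$. Inequality (2) gives $t-x+B-2r(B)\le y$. Hence
$$\begin{aligned}3(\Phi-O)&\le2(t+2x)+\big(t-x+B-2r(B)\big)+\big(2B-r(B)\big)\\&\le3(y+B)+y+B\ \le\ 2O .\end{aligned}$$

It remains to show $\Phi-O\le O/2+3M$. The request predicted at $\hat z$ was unreleased at time $t$. Its signed position in the old orientation satisfies $z\ge\frac12(B+x)-M$.

If OPT serves $z$ after $A$, then $O\ge2B+2A+2z$. By (4),
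$$\Phi-O\le t+x-2z\le y+B+2M\le O/2+2M .$$
Otherwise $O\ge t+z+2A$. By Lemma 1,
$$\Phi-O\le x+2B-z\le2B+M\le O/2+2M .$$

**Idle states.** Here $\Phi=t+x+2B$. An idle period begins at time 0, or on reaching a target, where $\Phi$ is continuous. Moving left keeps $\Phi$ constant. While the server waits, Lemma 4(a) applies. When a release increases $B$, we have $\Phi=(t+B)+(x+B)\le\frac32O$.

This proves the upper bound in Theorem 1.

### 2.6 The matching lower bound

We adapt the adversary of Ausiello et al. [4]. Give a $\frac32$-consistent algorithm the predictions $-1,1,0$, and release none of these requests before time 1.

Suppose the server is at distance at least $\frac13$ from the origin at time 1. Release all three requests at distance 1 on the opposite side. Then $O=2$, and the algorithm pays at least $\frac{10}3$.

Otherwise, release the first two requests at their predicted positions at time 1. If the third is released at $0$ at time 4, the predictions are exact and $O=4$. So the algorithm finishes that instance by time 6. By symmetry, suppose it serves $+1$ first, and let $\tau$ be the time of its next visit to the origin. Then $\frac83<\tau\le4$.

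Instead, release the third request at time $\tau$ at $z=\max(1,\tau-2)$. Visiting $-1$ first shows that $O=2+2z$. The algorithm pays at least $\tau+2+2z$. Since $\tau\ge\frac23(2+2z)$ for all $\tau\in[\frac83,4]$, its ratio is at least $\frac53$. This completes the proof of Theorem 1. ∎

## 3. Tools for the open variant

If all predictions are at the origin, wait for the last release and then take a shortest route. This costs at most $O+\min(O,3M)$, which satisfies Theorems 2 and 3.

Otherwise, choose coordinates in which the predictions span $[0,1]$, and let $s\in[0,1]$ be the starting point. Let $\mathbf0$ and $\mathbf1$ be fixed requests predicted at $0$ and $1$. Since $O\ge\Lambda$, we have $M\le\eta O$ and $\Delta\le\delta O$.

Suppose OPT serves $j_1,\dots,j_k$ in this order, where $k\le3$ and repetitions are allowed. The triangle inequality gives the *chain bound*
$$\max(r_{j_1},|p_{j_1}-s|)+\sum_{i<k}|p_{j_{i+1}}-p_{j_i}|\le O+5M.\tag{5}$$

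We use the sweep underlying NEARFIRST [1]. Let $J$ be a set of requests with predictions in $[a,b]$. The *estimate* of a request is its position if it is released, and its prediction otherwise. Let $g$ be the least estimate of an unserved request of $J$.

In a *rightward sweep*, the server moves towards $g$ at unit speed and waits there if necessary. A *leftward sweep* is the mirror image. We may also confine the server to a growing interval. It is *blocked* when it is at an endpoint of that interval and $g$ lies beyond. It then follows the endpoint.

**Lemma 5.** During a rightward sweep begun at time $\tau$ from $x_0$, the quantity
$$\Psi=t+|x-g|+(b+M-g)$$
is at most $3M$ plus the supremum of the following terms:

- **(S1)** $\tau+|x_0-a|+(b-a)$;
- **(S2)** $r_j+b-p_j$, for $j\in J$ unreleased at the start;
- **(S3)** $t'+(x(t')-a)+(b-a)$ at times $t'\le t$ when the server is blocked going left, and $t'+b-x(t')$ at times $t'\le t$ when it is blocked going right.

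Once all of $J$ is released, an unconfined server can finish $J$ by time $\Psi$.

*Proof.* All estimates lie in $[a-M,b+M]$, which gives the last statement. When $x>g$, we have $\Psi\le t+x-2a+b+3M$. When $x\le g$, we have $\Psi=t+b+M-x$. This covers all blocked moments. It also covers the initial period with $x>g$, in which $t+x$ is constant except when the server is blocked.

After that period, $x$ never exceeds the prediction of an unreleased request of $J$. Unit-speed motion towards $g$ leaves $\Psi$ unchanged, and so does serving a request. Waiting at $p_j$ gives $\Psi\le r_j+b-p_j+M$. The release of $j$ increases $\Psi$ only if the new goal is $q_j<x$. In that case
$$\Psi=r_j+x-2q_j+b+M\le r_j+b-p_j+3M .\qquad∎$$

## 4. Proof of Theorem 2

### 4.1 Parameters and algorithm

Reflect so that $s\le\frac12$. Put $c=\alpha-1$, $\gamma=1-c$ and $c^*=\rho-1$. Let $u^*=(3c^*-1)/2\approx0.2026$. The identity $3(c^*)^2+5c^*=3$ gives $1-u^*=c^*(\frac32+u^*)$. Define
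$$u=\begin{cases}s/3&\text{if }c\ge\frac12,\\ 1/6&\text{if }c<\frac12,\ s\le\frac13,\\ u^*&\text{if }c<\frac12,\ s>\frac13,\end{cases}\qquad v=\min(\gamma,\tfrac12),\qquad\bar x=s+v(1-2s)\le\tfrac12 .$$

These parameters satisfy:

- **(P1)** $1-u\le c(2-s+u)$;
- **(P2)** $1-u\le c(2+s-u)$;
- **(P3)** $1-\bar x+2u\le c(2+s-u)$;
- **(P4)** $1-\bar x+u\le c(2-s)$;
- **(P5)** $u+\frac12\le\frac32c$.

For $c\ge\frac12$, (P1), (P2) and (P5) are immediate. Since $1-\bar x=s+c(1-2s)$, (P3) and (P4) become $\frac53s\le c(1+\frac83s)$ and $\frac43s\le c(1+s)$. Both hold for $s\le\frac12$.

For $c<\frac12$ we have $\bar x=\frac12$ and $u\le u^*$, which give (P5) and (P4). If $s\le\frac13$, then (P1)–(P3) follow from $\frac56\le\frac{11}6c$. If $s>\frac13$, then (P1) follows from the identity for $u^*$. In (P2) and (P3), the left sides are then below $0.91$ and the right sides exceed $2c>0.93$.

**Phase 1.** Wait until time $s+u$. Then move right at speed $v$, reach $\bar x$ at time $1-s+u$, and wait there. End this phase at the first time $\tau$ at which one of the following holds, with priority to the first.

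- No unreleased request has prediction below $u$. Start a rightward sweep of all requests.
- We have $t\ge1-s+u$, and no unreleased request has prediction above $1-u$. Start a leftward sweep of all requests.

**Phase 2.** During the sweep, confine the server to $[s-\gamma t,s+\gamma t]$. If $c<\frac12$, enlarge this interval to contain all released requests. (A similar confinement is used on the half-line in [6].)

**Finish.** At the last release time $T$, drop the confinement and finish by a shortest route. Note that $\tau\le T\le O$.

### 4.2 Robustness

If $|x(T)-s|\le\gamma T$, then returning to $s$ and copying OPT's route gives cost at most $(2+\gamma)O=(4-\alpha)O$. Otherwise $c<\frac12$ and the server lies in the convex hull of the requests. It then finishes by $T+\frac32\Lambda\le\frac52O\le(4-\alpha)O$.

### 4.3 The error-dependent bound

Put $Z=O+5M$. We show that each term of Lemma 5 is at most $\alpha Z$. The cost is then at most $\alpha O+(5\alpha+3)M$, as required.

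The lower bounds on $Z$ below are instances of (5). In particular, $Z\ge1+s$. Let $m=\max(s,\tau-u)$. If $m>s$, or if the sweep is leftward, the stopping rule supplies a request $i$ with $p_i<u$ and $r_i\ge\tau$.

**Lemma 6.** Either $Z\ge1+m$, or $Z\ge\max(1+m-u,\ 2+s-u)$.

*Proof.* We may assume $m>s$. If OPT serves $i$ before $\mathbf1$, then $Z\ge\tau+1-u=1+m$. So assume $\mathbf1$ precedes $i$.

Suppose $m\le1-s$. The order $\mathbf1,\mathbf0$ gives $Z\ge2-s\ge1+m$. The order $\mathbf0,\mathbf1,i$ gives $Z\ge2+s-u\ge1+m-u$.

Suppose $m>1-s$. Then there is also a request $j$ with $p_j>1-u$ and $r_j\ge\tau$. Together, $i$ and $j$ give $Z\ge\tau+1-2u=1+m-u$. If $j$ precedes $\mathbf0$, then $Z\ge1+m$. Otherwise one of the orders $\mathbf0,\mathbf1,i$ and $\mathbf1,\mathbf0,j$ occurs, and $Z\ge2+s-u$. ∎

**Term (S1).** This term is at most $1+m+u+D$, where $D=x(\tau)$ for a rightward sweep and $D=1-\bar x$ for a leftward one. In both cases $D\le1-\bar x$.

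In the second alternative of Lemma 6, (P3) gives the bound. In the first alternative with $m\ge1-s$, (P4) gives it. In the remaining case, $Z\ge1+m$ and $m<1-s$, so the sweep is rightward. Then $D\le(s+m)/2\le\min(m,\frac12)$, and (P5) gives $u+D\le c(1+m)$.

**Term (S2).** Let $(e,e')=(\mathbf0,\mathbf1)$ for a rightward sweep and $(e,e')=(\mathbf1,\mathbf0)$ for a leftward one. Let $k$ be unreleased at $\tau$, and put $y=|p_k-p_e|\ge u$. We must bound $r_k+1-y$. Since $r_k\le Z$, it is enough to have $1-y\le cZ$.

- If OPT serves $k$ before $e'$, then $r_k+1-y\le Z$ directly.
- If the order is $e,e',k$, then $Z\ge2+s-y$. By (P2) and $y\ge u$, we get $1-y\le cZ$.
- If the sweep is leftward and the order $\mathbf0,\mathbf1,i$ occurs, then $Z\ge2+s-u$, and (P2) applies.

In the remaining cases $e'$ precedes $e$, and some two-request chain ending at $e$ has value at least $2-s$ in (5). This chain is $\mathbf1,\mathbf0$ for a rightward sweep and $i,\mathbf1$ for a leftward one.

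If $k$ follows $e$, then $Z\ge2-s+u$, and (P1) applies. If $k$ precedes $e$, then $Z\ge r_k+y$. The term is then at most $Z+1-2u$, and (P1) gives $1-2u\le c(2-s)\le cZ$.

**Term (S3).** A server blocked at time $t\le Z$ is at least $\gamma t$ away from $s$, in the direction in which it is going. Hence the term is at most $ct+1+s\le\alpha Z$, with one exception. For a leftward sweep blocked going right, it is at most $ct+2-s$. This suffices if $Z\ge2-s$.

So suppose $Z<2-s$. Since $m\ge1-s$, Lemma 6 gives $Z\ge2+s-u$. Thus $u>2s$, which forces $c<\frac12$ and $u=\frac16$.

For $c<\frac12$, the server is never blocked on its way to a released request. Its goal is therefore a prediction $p_k$ with $r_k\ge t$ and $p_k\ge s+\gamma\tau\ge\frac7{12}$. Each of the orders $i,\mathbf1$ and $\mathbf1,i,k$ would give $Z\ge2-s$. So $k$ precedes $i$, and $Z\ge t+\frac5{12}$. Since $c>\frac25$,
$$ct+2-s\le c\big(Z-\tfrac5{12}\big)+Z+\tfrac16\le\alpha Z .$$

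### 4.4 Optimality

The necessity of $\alpha\ge\rho$ is [3, Proposition 44]. A trade-off lower bound for the open variant also appears in [3], and we include the short argument for completeness.

Predict a single request at $1$, with the server starting at $0$, and release it at time 1. An $\alpha$-consistent server must then be at position at least $2-\alpha$. If the request appears at $-1$ instead, the algorithm pays at least $4-\alpha$, while $O=1$. ∎

## 5. Proof of Theorem 3

Let $f\in[0,1]$ be the predicted position of the request predicted to be last. Reflect so that $f\ge s$; we no longer assume $s\le\frac12$. Fix an optimal schedule that ends within $M+\Delta$ of $f$, and put $Z=O+7M+\Delta$.

The chain bound (5) remains valid with $|p_{j_k}-f|$ added on the left and $Z$ on the right. In particular,
$$Z\ge\ell:=2+s-f,\qquad r_j+p_j\le Z+f,\qquad r_j+1-p_j\le Z+1-f\quad\text{for all }j.\tag{6}$$
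Moreover, $Z\ge4-\ell$ if OPT serves $\mathbf1$ before $\mathbf0$.

All sweeps below are unconfined. At the last release, the server switches to a shortest finishing route. This cannot increase the cost, and it gives cost at most $T+|x(T)-s|+O\le3O$.

We show that the cost is at most $\frac54Z+7M\le\frac54O+16M+\frac54\Delta$. Put $K=4(1-f)$.

**Case 1: $4f\le\ell$.** Sweep leftward from time 0. Since $2-s\le\ell+f$, Lemma 5 and (6) bound the cost by $Z+f+3M\le\frac54Z+3M$.

**Case 2: $K\le\ell$.** Sweep rightward from time 0. Since $1+s\le\ell$, the cost is at most $Z+1-f+3M\le\frac54Z+3M$.

**Case 3: otherwise.** Now $5f>2+s$ and $\ell<K<4-\ell$. Put $\theta=(5f+s-2)/2>0$. Then
$$0<f-\theta=(K-\ell)/2\le\ell/4,$$
where the last inequality is equivalent to $5f+3s\ge2$.

First sweep the set $J=\{j:p_j<\theta\}$ rightward. Suppose this ends at time $\tau$ at position $x\le\theta+M$. The algorithm now knows
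$$d=\max\Big(s,\ \max_{j\in J}(r_j-p_j)\Big).$$
Lemma 5 with $[a,b]=[0,1]$, applied at the last service, gives $\tau-x\le d+2M$.

We claim that $Z\ge\min(K,\ d+2-f)$. If $d=s$, this follows from (6). Otherwise, let $j\in J$ attain $d$.

- If $j$ precedes $\mathbf1$, then $Z\ge d+2-f$.
- If $\mathbf1$ precedes $\mathbf0$, then $Z\ge4-\ell>K$.
- If the order is $\mathbf0,\mathbf1,j$, then $Z\ge s+1+(1-\theta)+(f-\theta)=K$.

This proves the claim. The remaining requests have predictions in $[\theta,1]$, and the value of $d$ determines the direction in which we sweep them.

If $d+2-f\ge K$, sweep rightward. Here $Z\ge K$, so $1-f\le Z/4$. Term (S1) is
$$\tau+|x-\theta|+1-\theta\le d+1+4M\le Z+1-f+4M,$$
and term (S2) is at most $Z+1-f$.

If $d+2-f<K$, sweep leftward. Here $Z\ge d+2-f$. Term (S1) is
$$\tau+|1-x|+1-\theta\le d+2-\theta+4M\le Z+f-\theta+4M,$$
and term (S2) is $r_j+p_j-\theta\le Z+f-\theta$. Recall that $f-\theta\le\ell/4\le Z/4$.

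In both cases, Lemma 5 bounds the cost by $\frac54Z+7M$. The matching lower bound on consistency is [1, Theorem 6]. ∎
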